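\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F_2}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\g}{\mathfrak g}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lt}{\operatorname{lt}}

\title{A short proof of freeness in the\\
Grothendieck--Teichm\"uller Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that homogeneous elements $\sigma_3,\sigma_5,\ldots$ of
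$\grt_1(\K)$ with nonzero depth one terms satisfy no Lie relations, however
they are chosen. We work modulo $2$, following OpenAI, and use the pentagon
equation once, in the usual action of $\mathfrak t_4$ on a free algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\K$ be a field of characteristic zero. Drinfeld's Lie algebra
$\grt_1(\K)$ consists of the Lie elements in two letters $x,y$ that solve the
equations \eqref{eq:sym}--\eqref{eq:pent} below. In every odd weight
$2k+1\geq3$ it has an element in which the word $x^{2k}y$ occurs
\cite{Drinfeld}. It follows from Brown's work \cite{Brown} that a suitable
choice of such elements generates a free Lie algebra. Willwacher showed that
the choice does not matter.

\begin{theorem}[{\cite[Theorem~1.2]{WFree}}]\label{thm:main}
For each $k\geq1$ let $\sigma_{2k+1}\in\grt_1(\K)$ be homogeneous of weight
$2k+1$, with nonzero coefficient of $x^{2k}y$. Then $\sigma_3,\sigma_5,\ldots$
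freely generate a Lie subalgebra of $\grt_1(\K)$.
\end{theorem}

The proof in \cite{WFree} uses associators, Terasoma's extension
\cite{Terasoma} of Zagier's formula \cite{Zagier}, and Brown's $2$-adic
determinant argument. A second route was opened by OpenAI's proof of the
Deligne--Drinfeld conjecture \cite{OpenAI}. That proof was simplified by
Willwacher \cite{WAfter} and by Enriquez and Schneps \cite{ES}, and Hirose gave
another one in terms of confluence relations \cite{Hirose,Seki}; see also
\cite{NW} for an odd analogue. The simplest proof of Theorem~\ref{thm:main}
known to us is the one contained in \cite{WAfter}. It constructs a special
representation of $\mathfrak t_4$ over $\F$ and derives from it a formula that
recovers an element from its class modulo $x^2$. It then locates these classes
using a second representation and several intertwining identities, and
concludes with the Shirshov--Witt theorem and Lie algebra homology.

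We follow the second route and shorten it in three places.
\begin{enumerate}
\item No special representation of $\mathfrak t_4$ has to be found and
verified, and no associated graded braid algebra has to be computed as in
\cite{ES}. We take the standard action on a free algebra and apply the pentagon
to one generator. One of the five terms vanishes and three have high degree
(Proposition~\ref{prop:length}).
\item The leading terms are located by comparing two degrees, in a few lines
and without any representation (Proposition~\ref{prop:leading}).
\item A dimension count replaces the Shirshov--Witt theorem and the homological
argument (Section~\ref{sec:proof}).
\end{enumerate}
Beyond the definition of the Lie algebra $\grt_1$, we only quote the Lyndon
basis and Lazard elimination. In exchange we control only leading terms, where
\cite{WAfter} obtains exact formulas.

The strategy is not ours. The reduction modulo $2$, the coordinates
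$x^2,y,[x,y]$, their filtration and, up to exchanging $x$ and $y$, the statement
of Proposition~\ref{prop:leading} are due to \cite{OpenAI}; see
\cite[Propositions~2 and~3]{ES}. Isolating the term
$\psi(t_{13}+t_{23},t_{34})$ of the pentagon is also the mechanism of
\cite{WAfter,ES}, and our matrices \eqref{eq:matrices} are relatives of the
operators in \cite{WAfter}. Lemma~\ref{lem:bracket} is a leading order form of
a lemma in \cite[\S4.2]{WAfter}. In the dual language of multiple zeta values,
our two propositions have close counterparts in Hirose's argument, see
\cite[Proposition~2.5 and Corollary~2.6]{Seki}. What we contribute is the short
proofs of these two propositions.

\begin{remark}
The argument also shows that the $\sigma_{2k+1}$ generate $\grt_1(\K)$. It thus
reproves the Deligne--Drinfeld conjecture, which is the main theorem of
\cite{OpenAI}. Like \cite{OpenAI} and \cite{WAfter}, it does not depend on
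Brown's theorem.
\end{remark}

\subsection*{Declaration of AI usage}
The arguments and the text of this note were produced by an AI system. They
have not been verified by computer.

\section{Recollections on the Grothendieck--Teichm\"uller Lie algebra}
\label{sec:background}

\subsection{Free Lie algebras}
For a commutative ring $R$ and an alphabet $S$, we view the free Lie algebra
$\Lie_R(S)$ inside the free associative algebra $R\langle S\rangle$. We use two
classical facts.

\emph{Lyndon basis} \cite[Chapters~4 and~5]{Reutenauer}. The standard
bracketings of the Lyndon words form a basis of $\Lie_R(S)$, and each of them is
its Lyndon word plus an integral combination of larger words. In particular
$\Lie_\Q(S)\cap\Z\langle S\rangle=\Lie_\Z(S)$.

\emph{Lazard elimination} \cite[Chapter~II, \S2, Proposition~10]{Bourbaki}. If
$S=T\sqcup\{s\}$, then $\Lie_R(S)$ is the direct sum of $\Lie_R(T)$ and the ideal
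generated by $s$. As a Lie algebra, this ideal is free on the elements
$\ad_{t_1}\cdots\ad_{t_l}s$ with $l\geq0$ and $t_i\in T$.

\subsection{The Lie algebra $\grt_1$}
The Lie algebra $\mathfrak t_4$ has generators $t_{ij}=t_{ji}$ for
$1\leq i\neq j\leq4$, and relations $[t_{ij},t_{kl}]=0$ and
$[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. The \emph{weight} is the total
degree in $x,y$. Let $\grt_1(\K)_n$ be the space of $\psi\in\Lie_\K(x,y)$ of
weight $n$ with
\begin{gather}
\psi(x,y)+\psi(y,x)=0,\label{eq:sym}\\
\psi(x,y)+\psi(y,-x-y)+\psi(-x-y,x)=0,\label{eq:hex}\\
\begin{aligned}
\psi(t_{13}+t_{23},t_{34})={}&\psi(t_{12}+t_{13},t_{24}+t_{34})\\
&+\psi(t_{12},t_{23})-\psi(t_{12},t_{23}+t_{24})+\psi(t_{23},t_{34}).
\end{aligned}\label{eq:pent}
\end{gather}
The equations are rational, so $\grt_1(\K)_n=\grt_1(\Q)_n\otimes\K$. This space
is zero for $n\leq2$, because $x-y$ violates \eqref{eq:pent} and $[x,y]$
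violates \eqref{eq:hex}. We put $\grt_1(\K)=\bigoplus_n\grt_1(\K)_n$. All our
maps preserve the weight, so the results carry over to the completions.

By \cite{Drinfeld}, $\grt_1(\K)$ is a Lie algebra for the Ihara bracket
\[
\{\psi,\phi\}=[\psi,\phi]+d_\psi(\phi)-d_\phi(\psi),
\]
where $d_\psi$ is the derivation with $d_\psi(x)=0$ and $d_\psi(y)=[y,\psi]$.
Each word of $\psi$ and of $\phi$ contains $y$, so each word of $\{\psi,\phi\}$
contains $y$ at least twice. Hence $x^{2k}y$ never occurs in an Ihara bracket.

\subsection{The standard action of $\mathfrak t_4$}\label{sec:action}
The Lie algebra $\mathfrak t_4$ acts on $\Q\langle e_1,e_3,e_4\rangle$ by
derivations. For $\{i,j,k\}=\{1,3,4\}$, the generator $t_{2i}$ acts as
$\ad e_i$, and $t_{ij}$ acts by
\[
e_i\mapsto[e_i,e_j],\qquad e_j\mapsto[e_j,e_i],\qquad e_k\mapsto0.
\]
Indeed, the relations involving the index $2$ follow at once from the rule
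$[D,\ad v]=\ad D(v)$ for derivations $D$. The others hold because
$t_{13}+t_{14}+t_{34}$ acts as $-\ad(e_1+e_3+e_4)$, while $t_{13},t_{14},t_{34}$
kill $e_1+e_3+e_4$. All six generators preserve $\Z\langle e_1,e_3,e_4\rangle$.

\section{The pentagon modulo 2}\label{sec:pentagon}

In this section and the next we compute over $\F$. There $\ad_u^2=\ad_{u^2}$,
and the square of a derivation is a derivation.

\subsection{Reduction and coordinates}
Let $\g_n\subset\Lie_{\F}(x,y)$ be the reduction modulo $2$ of the lattice
$\grt_1(\Q)_n\cap\Z\langle x,y\rangle$. This lattice is saturated in
$\Z\langle x,y\rangle$, so
\begin{equation}\label{eq:dim}
\dim_{\F}\g_n=\dim_\K\grt_1(\K)_n.
\end{equation}
The sum of the $\g_n$ is closed under the Ihara bracket. Every $\psi\in\g_n$
satisfies $\psi(x,y)=\psi(y,x)$, and it satisfies \eqref{eq:pent} as an identity
of operators on $\F\langle e_1,e_3,e_4\rangle$.

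By Lazard elimination, $\psi$ is a Lie polynomial in the elements
$\ad_x^{2i}y=\ad_{x^2}^iy$ and $\ad_x^{2i+1}y=\ad_{x^2}^i[x,y]$. So we may write
\begin{equation}\label{eq:Psi}
\psi=\Psi(x^2,y,[x,y]),\qquad \Psi\in\Lie_{\F}(A,B,C),
\end{equation}
with $\Psi$ of weight $n$ when $A,B,C$ have weights $2,1,2$. The \emph{length}
of a monomial in $A,B,C$ is its number of letters.

For $U\in\F\langle B,C\rangle$ let $\chi_U$ be the derivation of
$\F\langle A,B,C\rangle$ that kills $B$ and $C$ and sends $A$ to $[A,U]$. Then
$[\chi_U,\chi_V]=\chi_{[U,V]}$.

\begin{lemma}\label{lem:faithful}
Let $\Theta\in\Lie_{\F}(A,B,C)$ be homogeneous in $A$. If the derivation
$\Theta(\ad A,\chi_B,\chi_C)$ kills $A$, then $\Theta$ is a multiple of $A$.
\end{lemma}

\begin{proof}
If $\Theta$ does not involve $A$, the derivation is $\chi_\Theta$, and we put
$\Theta^*=\Theta$. Otherwise $\Theta$ lies in the ideal generated by $A$, which
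is free on the elements $\ad_{U_1}\cdots\ad_{U_l}A$ with $U_i\in\{B,C\}$. Let
$*$ be the automorphism of this ideal that reverses the sequences
$U_1,\ldots,U_l$. Since $[\chi_U,\ad V]=\ad\chi_U(V)$ and
\[
\chi_{U_1}\cdots\chi_{U_l}(A)=\ad_{U_l}\cdots\ad_{U_1}A,
\]
the derivation is $\ad\Theta^*$. In both cases $\Theta^*$ commutes with $A$, so
it is a polynomial in $A$. Being a Lie element, it is a multiple of $A$, and
then so is $\Theta$.
\end{proof}

\subsection{The length estimate}

\begin{proposition}\label{prop:length}
Let $\psi\in\g_n$ and let $\mu$ be an integer. If $\psi$ has, modulo $y^2$, no
terms of $x$-degree less than $\mu$, then $\Psi$ has no terms of length less
than $\mu$.
\end{proposition}

\begin{proof}
Write $a,c,e$ for $e_1,e_3,e_4$, and put $N=\F\langle a,c,e\rangle/(a^2,c^2)$.
Each $t_{ij}$ sends each letter $v$ to some $[v,w]$, hence $v^2$ to $[v^2,w]$.
So the $t_{ij}$ act on $N$. By \emph{degree} we mean the total degree in $c$
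and $e$.

\emph{Step 1: four terms of the pentagon are negligible.}
Apply \eqref{eq:pent} to $c$. The first term on the right kills $c$, because
both of its arguments do. In each of the other three terms on the right, the
first argument is $\ad a$ or $\ad c$ and so has square zero, while the second
argument raises the degree by one. By symmetry $\psi$ has, modulo $x^2$, no
terms of $y$-degree less than $\mu$. So these three terms raise the degree by at
least $\mu$. With $X=t_{13}+t_{23}$ and $Y=t_{34}$ we conclude that
\begin{equation}\label{eq:high}
\Psi(X^2,Y,[X,Y])(c)\quad\text{has no terms of degree }\leq\mu.
\end{equation}

\emph{Step 2: the lowest part of the fifth term.}
For a polynomial $u$ in $a,e$, let $\chi_u$ be the derivation of $N$ that kills
$a,e$ and sends $c$ to $[c,u]$. Let $\kappa$ be the derivation that kills $a,c$
and sends $e$ to $[c,e]$. Evaluating on $a,c,e$ and using $\ad_a^2=\ad_c^2=0$,
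we find
\[
X=\chi_a+\kappa,\qquad Y=\chi_e+\kappa,\qquad X^2=\ad[a,c],\qquad
[\chi_a,\chi_e]=\chi_{[a,e]}.
\]
Bigrade $N$ by the degree and the degree in $c$, and order the bidegrees
lexicographically. The operators $\chi_a,\chi_e,\kappa$ have bidegrees
$(0,0),(1,0),(1,1)$. Hence the lowest components of $X^2$, $Y$, $[X,Y]$ are
$\ad[a,c]$, $\chi_e$, $\chi_{[a,e]}$, of bidegrees $(1,1),(1,0),(1,0)$.

Suppose that the least length $m$ occurring in $\Psi$ is less than $\mu$. Let
$j$ be the least $A$-degree among the terms of length $m$, and let
$\Theta\neq0$ be the component of $\Psi$ of length $m$ and $A$-degree $j$. The
component of bidegree $(m+1,j+1)$ in \eqref{eq:high} gives
\begin{equation}\label{eq:lowest}
\Theta(\ad[a,c],\chi_e,\chi_{[a,e]})(c)=0.
\end{equation}

\emph{Step 3: this is impossible.}
Map $N$ to $2\times2$ matrices over $\F\langle A,B,C\rangle$ by
\begin{equation}\label{eq:matrices}
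a\mapsto\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
c\mapsto\begin{pmatrix}0&A\\0&0\end{pmatrix},\qquad
e\mapsto\begin{pmatrix}B&C\\0&B\end{pmatrix}.
\end{equation}
Then $[a,c]$ and $[a,e]$ go to $A$ and $C$ times the identity matrix, and
$[c,e]$ goes to $\left(\begin{smallmatrix}0&[A,B]\\0&0\end{smallmatrix}\right)$.
Checking on $a,c,e$, we see that the map turns $\ad[a,c]$, $\chi_e$,
$\chi_{[a,e]}$ into $\ad A$, $\chi_B$, $\chi_C$, applied to each entry. The
upper right entry of \eqref{eq:lowest} therefore reads
$\Theta(\ad A,\chi_B,\chi_C)(A)=0$. By Lemma~\ref{lem:faithful} we get
$\Theta=A$. But $A$ has weight $2$, while $\Theta$ has weight $n\geq3$.
\end{proof}

\section{Leading terms}\label{sec:leading}

In the algebra $H=\F\langle x,y\rangle/(y^2)$ put
\[
p=[x,y],\qquad g_1=[x^2,y],\qquad g_{k+1}=[p,g_k].
\]
Thus $g_k$ has weight $2k+1$ and $x$-degree $k+1$. For the lexicographic order
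with $x>y$, the largest words of $p$ and $g_1$ are $xy$ and $xxy$. Different
products of these two words are different and avoid $yy$, so $p$ and $g_1$
generate a free associative subalgebra of $H$. By Lazard elimination the Lie
algebra they generate is $\F\,p\oplus\mathfrak f$, where $\mathfrak f$ is the
free Lie algebra on $g_1,g_2,\ldots$. Let $d_n$ be the dimension of its weight
$n$ part $\mathfrak f_n$. Since $\ad_y^2=0$ in $H$, we have
\begin{equation}\label{eq:y}
[y,x^2]=g_1,\qquad [y,p]=[y,g_1]=0.
\end{equation}

\begin{proposition}\label{prop:leading}
Let $0\neq\psi\in\g_n$. Then the image of $\psi$ in $H$ is nonzero, and its
component of lowest $x$-degree belongs to $\mathfrak f_n$.
\end{proposition}

We call this component the \emph{leading term} $\lt(\psi)$.

\begin{proof}
If the image were zero, Proposition~\ref{prop:length} with $\mu>n$ would give
$\Psi=0$. So let $\mu$ be the lowest $x$-degree in the image. By the same
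proposition, $\Psi$ is a sum of Lie monomials of length at least $\mu$, none of
which is $B$.

Give $x^2,p,g_1$ the lengths $1,1,2$. By \eqref{eq:y} and the Leibniz rule for
$\ad_y$, each Lie monomial in $A,B,C$ other than $B$ becomes in $H$ a sum of Lie
monomials in $x^2,p,g_1$ of the same length. The $x$-degrees of $x^2,p,g_1$ are
$2,1,2$. So those of our monomials that involve $x^2$ have $x$-degree greater
than their length, hence greater than $\mu$. Thus $\lt(\psi)$ is a Lie
polynomial in $p$ and $g_1$. It has weight $n\geq3$, so it lies in
$\mathfrak f_n$.
\end{proof}

\begin{lemma}\label{lem:bracket}
Let $\psi\in\g_n$ and $\phi\in\g_{n'}$ be nonzero. If
$[\lt(\psi),\lt(\phi)]\neq0$, then this commutator is the leading term of
$\{\psi,\phi\}$.
\end{lemma}

\begin{proof}
Let $\mu,\nu$ be the $x$-degrees of $\lt(\psi),\lt(\phi)$. The derivation
$d_\psi$ descends to $H$, since $d_\psi(y^2)=[y^2,\psi]$. There it raises the
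$x$-degree by more than $\mu$, because $[y,\lt(\psi)]=0$ by
Proposition~\ref{prop:leading} and \eqref{eq:y}. So the image of $d_\psi(\phi)$
only has terms of $x$-degree greater than $\mu+\nu$. The same holds for
$d_\phi(\psi)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Filter $\g_n$ by the lowest $x$-degree of the image in $H$. By
Proposition~\ref{prop:leading}, taking leading terms embeds the associated
graded space into $\mathfrak f_n$. With \eqref{eq:dim} this gives
\begin{equation}\label{eq:bound}
\dim_\K\grt_1(\K)_n\leq d_n.
\end{equation}
If equality holds, every nonzero element of $\mathfrak f_n$ that is homogeneous
in $x$ is a leading term.

We construct, by induction on $k$, elements
$\tau_{2k+1}\in\grt_1(\Q)_{2k+1}\cap\Z\langle x,y\rangle$ whose reductions have
leading terms $g_k$. Consider the Lyndon basis of the free Lie algebra on
symbols $s_3,s_5,\ldots$, where $s_n$ has weight $n$. It has $d_n$ monomials of
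weight $n$. For a monomial $M$ in this basis, let $M(\tau)$ be its value on the
$\tau$'s for the Ihara bracket, whenever the $\tau$'s it involves are defined.
By Lemma~\ref{lem:bracket}, the reduction of $M(\tau)$ has leading term
$M(g_1,g_2,\ldots)$. These leading terms are linearly independent. Hence the
$M(\tau)$ are linearly independent modulo $2$, and so over $\Q$ and over $\K$.

Now let $n=2k+1$, and suppose that the $\tau_i$ with $i<n$ are given. The
$d_n-1$ elements $M(\tau)$ of weight $n$ with $M\neq s_n$ are Ihara brackets, so
they do not contain $x^{2k}y$. As $\sigma_n$ contains this word, it is not in
their span. So equality holds in \eqref{eq:bound}, and $g_k$ is a leading term.
This provides $\tau_n$.

By \eqref{eq:bound}, the $M(\tau)$ form a basis of $\grt_1(\K)$, which is
therefore free on $\tau_3,\tau_5,\ldots$. Since $\sigma_n$ is not a sum of
brackets, it is a nonzero multiple of $\tau_n$ plus a Lie polynomial in the
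$\tau_i$ with $i<n$. By induction on $n$, the endomorphism
$\tau_n\mapsto\sigma_n$ of $\grt_1(\K)$ is surjective. Each weight space is
finite-dimensional, so the endomorphism is bijective. Thus
$\sigma_3,\sigma_5,\ldots$ are free generators. \hfill\qed

\end{document}
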